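\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Ab}{\mathbf A}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Xb}{\mathbf X}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The circular cell bound]{The circular cell bound for the energy of bulk superconductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, at every field below the second critical field, the bulk Ginzburg-Landau energy is at least the energy of one radial vortex in a disc carrying one flux quantum. The circular cell approximation of the physics literature is thus a lower bound for all vortex configurations. We also prove that the triangular lattice comes within $0.5\%$ of this bound. Throughout the bulk regime, an ordinary differential equation therefore determines the energy within $0.5\%$ and the mean density within $3\%$, and no configuration gains more than $0.5\%$ over Abrikosov's lattice.
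\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection*{The Ginzburg-Landau model}

Let $\Omega\subset\R^2$ be smooth, bounded and simply connected. A superconductor with cross section $\Omega$ and Ginzburg-Landau parameter $\kappa$, in an applied field of intensity $H$, has the energy
\begin{equation}\label{eq:GL}
\mathcal E_{\rm GL}(\psi,\Ab)=\int_\Omega\Big(|(\nabla-i\kappa H\Ab)\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4+\kappa^2H^2|\curl\Ab-1|^2\Big)dx\,.
\end{equation}
We consider the bulk regime, where $H=b\kappa$ with $b\in(0,1)$ fixed and $\kappa\to+\infty$. It is governed by the reduced functional
$$
F_{b,Q}(u)=\int_Q\Big(b|(\nabla-i\Ab_0)u|^2-|u|^2+\frac12|u|^4\Big)dx\,,\qquad \Ab_0(x)=\frac12(-x_2,x_1)\,,
$$
and by its ground state energy per unit area,
\begin{equation}\label{eq:g}
g(b)=\lim_{L\to+\infty}L^{-2}\inf\{F_{b,Q_L}(u)~:~u\in H^1_0(Q_L)\}\,,\qquad Q_L=(-L/2,L/2)^2\,.
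\end{equation}
The function $g$ is concave, $g(0)=-\frac12$, and $g=0$ on $[1,+\infty)$; see \cite{SS02,FK}.

\subsection*{Earlier results on the bulk energy}

Sandier and Serfaty \cite{SS02} showed that minimizers of \eqref{eq:GL} satisfy
\begin{equation}\label{eq:SS}
\mathcal E_{\rm GL}(\psi,\Ab)=g(b)|\Omega|\kappa^2+o(\kappa^2)\,,\qquad \frac1{|\Omega|}\int_\Omega|\psi|^4\,dx=-2g(b)+o(1)\,.
\end{equation}
Helffer and Kachmar \cite{HK} obtained the corresponding statement for the density,
\begin{equation}\label{eq:HK}
bg'(b_+)-2g(b)-o(1)\leq\frac1{|\Omega|}\int_\Omega|\psi|^2\,dx\leq bg'(b_-)-2g(b)+o(1)\,.
\end{equation}

These formulas are only as explicit as $g$, which is understood at the two ends of $(0,1)$. As $b\to1_-$, one has $g(b)\sim E_{\rm Ab}(1-b)^2$ \cite{AS,FK}. Using the Gaussian minorants of the preprint \cite{OA1}, Di Fratta and Slastikov \cite{DS} and Cheng \cite{Ch} recently identified $E_{\rm Ab}=-1/(2\beta_\triangle)$, where $\beta_\triangle=1.159595\ldots$ is the Abrikosov ratio of the triangular lattice. At low fields the vortices are small and interact through the Coulomb renormalized energy \cite{SS12}, whose minimization by the triangular lattice is the subject of the preprint \cite{OA2}. Correggi and Kachmar \cite{CK} determined the behavior of $g'$ as $b\to0_+$ and located vortices for small fixed $b$.

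\subsection*{Open questions}

For a general $b$, the vortex cores are as large as their spacing, and $u$ does not lie in the lowest Landau level. Neither of the above reductions applies. One expects, following \cite{Ab,KRA}, that $g(b)=g_\triangle(b)$, where $g_\triangle(b)$ is the least energy per unit area of configurations with the periodicity of the triangular lattice and one flux quantum per cell (see Section~\ref{sec:per}). What is missing is a good lower bound. The spectral bound $g(b)\geq-\frac12(1-b)^2$ does not see the vortices, and is off by $16\%$ near $b=1$. The question whether a radial problem can capture $g$ is raised in \cite[Sec.~5.3]{HK}.

Physicists compute $g$ by replacing the hexagonal cell with a disc of the same area \cite{Ih,PKRB}. To our knowledge, no rigorous relation between this approximation and the true ground state energy has been established.

\subsection*{Main results}

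The disc of radius $R=\sqrt2$ carries the flux $2\pi$. We define the \emph{circular cell energy} as the minimum of $F_b$ per unit area over the functions $f(r)e^{i\vartheta}$ in this disc, with no boundary condition:
\begin{equation}\label{eq:gcirc}
g_\circ(b)=\min_f\int_0^{R}\Big(bf_r^2+bv^2f^2-f^2+\frac12f^4\Big)r\,dr\,,\qquad v(r)=\frac1r-\frac r2\,.
\end{equation}

\begin{thm}\label{thm:lb}
For every $b\in(0,1)$, we have $g(b)\geq g_\circ(b)$. Equivalently, on every flat torus $\T$ of area $2\pi N$, $N\in\mathbb N$, every $u$ which is periodic up to gauge satisfies
$$F_{b,\T}(u)\geq g_\circ(b)\,|\T|\,.$$
\end{thm}

No assumption is made on the number, the positions or the degrees of the zeros of $u$. The bound is nearly attained at all fields.

\begin{thm}\label{thm:ub}
For every $b\in(0,1)$,
$$g_\circ(b)\leq g(b)\leq g_\triangle(b)\leq g_\circ(b)+\frac1{200}\min\big(b,|g_\circ(b)|\big)\,.$$
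\end{thm}

Let $f$ be the positive minimizer in \eqref{eq:gcirc}, and put $M_j=\int_0^Rf^j\,r\,dr$.

\begin{cor}\label{cor:den}
For every $b\in(0,1)$, the minimizers of \eqref{eq:GL} with $H=b\kappa$ satisfy
$$
\limsup_{\kappa\to+\infty}\Big|\frac1{|\Omega|}\int_\Omega|\psi|^4dx-M_4\Big|\leq\frac{M_4}{200}\,,\qquad
\limsup_{\kappa\to+\infty}\Big|\frac1{|\Omega|}\int_\Omega|\psi|^2dx-M_2\Big|\leq\frac{3M_2}{100}\,.
$$
\end{cor}

\begin{rem}{\bf[On Abrikosov's conjecture]}
We do not prove that $g=g_\triangle$, nor that $g$ is differentiable. Discs do not tile the plane, and some gap is unavoidable. As $b\to1_-$, $f$ becomes proportional to $re^{-r^2/4}$ and $g_\circ(b)\sim-(1-b)^2/(2\beta_\circ)$, where
\begin{equation}\label{eq:beta}
\beta_\circ=\frac{e^2-5}{4(e-2)^2}=1.157648\ldots
\end{equation}
Comparison with $\beta_\triangle$ shows that $\frac1{200}$ cannot be replaced by $\frac1{600}$ in Theorem~\ref{thm:ub}.
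\end{rem}

\begin{rem}{\bf[On three dimensional samples]}
The same function $g$ gives the leading order energy in three dimensions \cite{FK}, so Theorem~\ref{thm:ub} applies there too.
\end{rem}

\begin{rem}{\bf[On the method]}
Theorem~\ref{thm:lb} is a nonlinear counterpart of the Lieb-Narnhofer bound for jellium \cite{LN,SM}, but Newton's theorem is not available here. We grow balls around the vortices, as in \cite{Je,Sa}, but in the metric $|u|^2dx^2$, which Baptista \cite{Ba} considered for self-dual vortices. The length of their boundary is controlled by the Gauss-Bonnet formula, as in \cite{Fi,Ha}; testing this inequality with functions of the distance is a known device in surface theory (see \cite{Ca}). Negative vortices are handled by a linear program related to the minimal connection of \cite{BCL}. These ingredients, together with a Bogomolny term \cite{Bo} of variable weight, reduce the theorem to the positivity of one quadratic form along the radial profile. We prove this positivity for all $b$. The proofs do not use a computer, nor the results of \cite{Ch,DS,OA1,OA2}.
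\end{rem}

\section{Preliminaries}

We fix $b\in(0,1)$ and write
$$D=\nabla-i\Ab_0\,,\qquad V(y)=\frac{(1-y)^2}{2b}\,.$$
The integrand of $F_b$ is then $b\big(|Du|^2+V(|u|^2)\big)-\frac12$.

\subsection{Periodic configurations}\label{sec:per}

Let $\mathcal L$ be a lattice such that $\T=\R^2/\mathcal L$ has area $2\pi N$. A function $u\in H^1_{\rm loc}(\R^2;\C)$ is \emph{periodic up to gauge} if there are real constants $\alpha_l$ with
$$u(x+l)=e^{i(\Ab_0(l)\cdot x+\alpha_l)}u(x)\qquad(l\in\mathcal L)\,.$$
Such a function is a section of a line bundle over $\T$, and its energy density is defined on $\T$. Cutting it off near $\partial Q_L$ gives $g(b)\leq F_{b,\T}(u)/|\T|$. Conversely, if $L^2\in2\pi\mathbb N$, each $u\in H^1_0(Q_L)$ extends to a function periodic up to gauge. Hence the two statements in Theorem~\ref{thm:lb} are equivalent.

We define $g_\triangle(b)$ as the infimum of $F_{b,\T}(u)/|\T|$ when $\mathcal L$ is triangular and $N=1$. In particular $g\leq g_\triangle$.

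\subsection{The radial minimizer}

The function $f_0=re^{-r^2/4}$ is a positive eigenfunction, with eigenvalue $1$, of $-\partial_r^2-r^{-1}\partial_r+v^2$ with the Neumann condition at $R$. Since $b<1$, \eqref{eq:gcirc} has a nonzero minimizer $f\geq0$. It solves
\begin{equation}\label{eq:f}
f_{rr}+\frac{f_r}r=\big(v^2+V'(f^2)\big)f\,,\qquad f(0)=0\,,\quad f_r(R)=0\,.
\end{equation}
By truncation and the maximum principle, $0<f<1$ on $(0,R]$. Moreover $f/r$ is a smooth positive function of $r^2\in[0,2]$.

Multiplying \eqref{eq:f} by $rf$ and integrating gives
\begin{equation}\label{eq:M}
M_4=-2g_\circ(b)\,,\qquad M_4\leq(1-b)M_2\,.
\end{equation}
The linear operator in \eqref{eq:f} has the positive zero mode $f$, so it is nonnegative. Hence any competitor $\tilde f$ in \eqref{eq:gcirc} has energy at least
\begin{equation}\label{eq:coer}
g_\circ(b)+\frac12\int_0^R(\tilde f^2-f^2)^2\,r\,dr\,.
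\end{equation}
In particular the positive minimizer is unique.

We use the area variable $s=r^2/2\in[0,1]$. A dot denotes the derivation $(1-s)\partial_s=v\,\partial_r$, and a subscript $1$ denotes a value at $s=1$. Put
$$
\sigma=f^2,\quad \xi=\frac{f_r}{fv}\,,\quad\zeta=1-\xi\,,\quad U=1-\xi^2,\quad a=v^2=\frac{(1-s)^2}{2s}\,,\quad\omega=\frac{1+s}{2s}\,.
$$
The function $\xi$ is smooth in $s\in[0,1]$, with $\xi(0)=1$ and $\xi_1=-V'(\sigma_1)>0$. Since $v_r+v/r=-1$, equation \eqref{eq:f} gives
\begin{gather}
\dot\sigma=2a\xi\sigma\,,\qquad \dot a=-2a\omega\,,\qquad\dot\zeta=-V'(\sigma)-\xi-aU\,,\label{eq:sys}\\
\ddot\zeta=(1-2a\xi)\dot\zeta+2a\big(\omega U-\xi\sigma/b\big)\,.\label{eq:dd}
\end{gather}
Finally, let
$$p=s(2-s)\,,\qquad\gamma=\zeta/p\,,\qquad\mu=(1-s)^2\gamma\,,$$
so that
\begin{equation}\label{eq:mu}
\gamma=\zeta+\mu\,,\qquad 2a\zeta=(2-s)\mu\,.
\end{equation}

\section{On the radial profile}

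\subsection{Monotonicity properties}

We use the following observation three times.

\begin{lem}\label{lem:sign}
Let $Y$ be continuous on a compact interval, $C^1$ in its interior, and zero at its ends. Suppose that $Y'$ has the sign of a function which is increasing on every interval where $Y>0$. Then $Y\leq0$.
\end{lem}
\begin{proof}
On a component of $\{Y>0\}$, $Y'$ would be positive at some point and negative at a later point.
\end{proof}

\begin{lem}\label{lem:prof}
The following holds.
\begin{enumerate}
\item $0<\xi<1$ for $s\in(0,1]$.
\item $\gamma$ is nonincreasing and $\zeta/\sigma$ is nondecreasing. Equivalently, $2a\xi\zeta\leq\dot\zeta\leq2\mu$.
\item $b\zeta/\sigma\leq\min\big(\frac15,\frac1{1+4\gamma}\big)$.
\item $\xi_1\sigma_1/b\leq(7+\xi_1)\zeta_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The derivative of $Y=-rf_r$ has the sign of $-V'(f^2)-v^2$, which increases wherever $f$ decreases. Thus $f_r\geq0$. At an interior zero of $f_r$ we would have $f_{rr}=0$ and $f_{rrr}=2vv_rf<0$, which is impossible. Hence $\xi>0$.

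Next, with $J=(1-s)ff_0$, \eqref{eq:sys} gives $(J\zeta)^{\displaystyle\cdot}=J\,(-V'(\sigma)-1)$. The last factor is strictly decreasing, and $J\zeta$ vanishes at both ends. So this factor changes sign exactly once, from $+$ to $-$. It follows that $\zeta>0$ on $(0,1)$ and that $\xi_1=-V'(\sigma_1)<1$.

(2) Insert $\zeta=p\gamma$ in \eqref{eq:dd}, using $\dot p=4as$ and $\ddot p=-2\dot p$. This gives
\begin{gather*}
\big(p^2\sigma(1-s)\dot\gamma\big)^{\displaystyle\cdot}=\frac2b\,ap\sigma^2(1-s)\xi\,(\mathcal M-1)\,,\\
\mathcal M=\frac{bs\gamma}\sigma\Big[11-3s+\frac{\gamma(2-s)}{\xi}\Big(1+\frac{13}2s-\frac12s^2\Big)\Big]\,.
\end{gather*}
Since $\partial_s\log(s/\sigma)=(1-(1-s)\xi)/s\geq1$, the function $e^{-s}s/\sigma$ is nondecreasing. The functions $e^s(11-3s)$, $e^s(2-s)$ and $1+\frac{13}2s-\frac12s^2$ are increasing on $[0,1]$. Where $\dot\gamma>0$, both $\gamma$ and $1/\xi=1/(1-p\gamma)$ increase, and hence so does $\mathcal M$. Lemma~\ref{lem:sign} yields $\dot\gamma\leq0$.

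Now insert $\zeta=\sigma y$ in \eqref{eq:dd}, using $2\omega-2a=3-s$. With $Y=\sigma^3(1-s)\dot y$, we find
$$
\dot Y-2a\zeta Y=\frac2b\,a\sigma^3(1-s)\xi\,(\mathcal M'-1)\,,\qquad
\mathcal M'=by\Big[7-2s+6a\zeta+\omega\frac\zeta\xi\Big]\,.
$$
Where $\dot y<0$, we have $\dot\zeta<2a\xi\zeta$. There $a\zeta$ decreases, because $a\leq\omega$. The function $\omega\zeta/\xi$ decreases too, because
$$(\zeta/\xi)^{\displaystyle\cdot}<2a\,\zeta/\xi\qquad\text{and}\qquad \frac{\dot\omega}\omega=-\frac{1-s}{s(1+s)}\leq-2a\,.$$
So $\mathcal M'$ decreases there. Lemma~\ref{lem:sign}, applied to $-Y\exp\big(-\int_0^s(1-s')\zeta\,ds'/s'\big)$, yields $\dot y\geq0$.

(3) Letting $s\to0$ in the last equation of \eqref{eq:sys} gives $4\gamma(0)=1/b-1$. Hence $\sigma_1/b=1/b-\xi_1=4\gamma(0)+\zeta_1$ and, by (2),
$$\frac{b\zeta}\sigma\leq\frac{\zeta_1}{4\gamma(0)+\zeta_1}\,.$$
It remains to use $\zeta_1=\gamma(1)\leq\gamma(0)$, $\zeta_1<1$ and $\gamma\leq\gamma(0)$.

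(4) By \eqref{eq:dd}, $\partial_s\big(\sigma(1-s)\dot\zeta\big)=2a\sigma(\omega U-\xi\sigma/b)$. Therefore $\dot\zeta/(1-s)^2\to\frac13(\xi_1\sigma_1/b-U_1)$ as $s\to1$. By (2), this limit is at most $2\zeta_1$.
\end{proof}

\subsection{The Bogomolny weight}

Put $P=f_r$ and $X=fv$, so that $0\leq P\leq X$. Define
\begin{equation}\label{eq:def}
\Pi(r)=2\int_r^R(X^2-P^2)\frac{dr'}{r'}\,,\qquad k=\frac{r\Pi}f\,,\qquad q=\frac k{2X}\,,\qquad\theta=\xi-q\,.
\end{equation}
The last inequality in the next lemma is the key to Theorem~\ref{thm:lb}.

\begin{lem}\label{lem:theta}
We have $\theta\to\xi_1$ as $s\to1$ and, for $s\in(0,1)$,
$$-\frac12\leq\theta<1\,,\qquad\dot\theta\leq a\zeta^2\,,\qquad\dot\theta^2\leq\frac2b\,a\sigma(1-\theta^2)\,.$$
\end{lem}

\begin{proof}
Let $I=(1-s)\sigma/s$. Then $\Pi=Iq$, $\dot\Pi=-IaU$ and $\dot I=-\lambda I$, where
$$\lambda=2-s+2a\zeta=(2-s)(1+\mu)\,.$$
Consequently
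$$\dot q=\lambda q-aU=\lambda(q-q^*)\,,\qquad q^*=\frac{(1+\xi)\mu}{2(1+\mu)}\,.$$
Since $\Pi$ and $I$ vanish at $s=1$, $q(s)$ is the average of $q^*$ over $(s,1)$ for the positive measure $-dI$. By Lemma~\ref{lem:prof}, $\xi$ and $\mu$ are nonincreasing, hence so is $q^*$. Thus $0\leq q\leq q^*$ and $\dot q\leq0$. In particular $q\to0$ as $s\to1$, $\theta<1$, and
\begin{equation}\label{eq:1+theta}
1+\theta\geq(2-\zeta)\frac{2+\mu}{2(1+\mu)}\geq\frac12\,.
\end{equation}

We have $\dot\theta=-\dot\zeta-\dot q=-\dot\zeta+aU-\lambda q$. The bound $\dot\zeta\geq2a\xi\zeta$ gives $\dot\theta\leq a\zeta^2$, which is at most $\min(\mu,\lambda\zeta)$. The bound $\dot\zeta\leq2\mu$ gives $-\dot\theta\leq2\mu$ and also, by \eqref{eq:mu},
$$-\dot\theta\leq\mu s+\tfrac12(2-s)\mu\zeta+\lambda q\leq\lambda(\zeta+q)\,.$$
Here we used $\mu s=(1-s)^2\zeta/(2-s)\leq(2-s)\zeta$. As $\zeta+q=1-\theta$, we have shown that $|\dot\theta|\leq2\mu$ and $|\dot\theta|\leq\lambda(1-\theta)$. Multiplying these bounds,
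$$\dot\theta^2\leq4a\zeta(1+\mu)(1-\theta)\,.$$

It remains to check that $2(1+\mu)\,b\zeta/\sigma\leq1+\theta$. By Lemma~\ref{lem:prof}(3), \eqref{eq:mu} and \eqref{eq:1+theta}, it suffices that
$$4(1+\mu)^2\leq(2+\mu)(2-\zeta)(1+4\zeta+4\mu)\,.$$
For $\zeta\in[0,1]$ we have $(2-\zeta)(1+4\zeta+4\mu)\geq2+4\mu$, and $(2+\mu)(2+4\mu)\geq4(1+\mu)^2$.
\end{proof}

\subsection{A pointwise inequality}

\begin{prop}\label{prop:cal}
There are $T>0$ and Lipschitz functions $k,\theta,\eta$ of $t\in[0,+\infty)$, of class $C^1$ on $(0,T)$ and constant on $[T,+\infty)$, with the following properties.
\begin{enumerate}
\item $k(T)=0$, and $\eta'\geq k\geq0$.
\item For $t\notin\{0,T\}$, $y\in\R$, $\Pb,\Xb\in\R^2$ and every unit vector $\nu$,
\begin{equation}\label{eq:cal}
|\Pb|^2+|\Xb|^2+V(y)\geq\Big[2\theta\,\Pb\cdot\Xb+(\theta'y+\eta')\Xb\cdot\nu-\theta y-\eta\Big]+\Big[k'y+k\,\Pb\cdot\nu\Big]\,.
\end{equation}
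\item $\displaystyle-\eta(0)-\int_0^Tk\,dt=\frac1b\Big(g_\circ(b)+\frac12\Big)$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $k$ and $\theta$ from \eqref{eq:def}, and set
$$h(r)=-\frac12V(\sigma_1)-\int_r^Rf^2v\,dr'\,,\qquad\eta=2h-\theta\sigma\,.$$
We regard $k,\theta,\eta$ as functions of $t=\int_0^rf\,dr'$, put $T=\int_0^Rf\,dr$, and extend them by constants for $t\geq T$. Primes on these three functions denote derivatives in $t$.

We claim that, for $0<t<T$,
\begin{equation}\label{eq:crit}
k=2P-2\theta X\,,\qquad\theta'\sigma+\eta'=2X-2\theta P\,,\qquad k'+\theta'X=\theta+V'(\sigma)\,,
\end{equation}
and
\begin{equation}\label{eq:Pi}
\Pi=X^2-P^2+V(\sigma)+2h\,.
\end{equation}
The first two identities in \eqref{eq:crit} follow from the definitions. For the others we use
\begin{gather*}
P_r=-\frac Pr+\frac{X^2}f+fV'(\sigma)\,,\qquad X_r=\frac{PX}f-\frac Xr-f\,,\\
k_r=k\Big(\frac1r-\frac Pf\Big)-\frac{2(X^2-P^2)}f\,.
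\end{gather*}
Differentiating the first identity gives $f(k'+\theta'X)=\frac12k_r+P_r-\theta X_r$, and the right side reduces to $f(\theta+V'(\sigma))$. The two sides of \eqref{eq:Pi} vanish at $R$ and have the same derivative. This proves the claim.

Since $\theta'^2=\dot\theta^2/(a\sigma)$, Lemma~\ref{lem:theta} gives
\begin{equation}\label{eq:leg}
\theta'^2\leq\frac2b(1-\theta^2)\,.
\end{equation}
By \eqref{eq:crit} and \eqref{eq:leg}, the three functions are Lipschitz. Also,
$$\eta'-k=2(1+\theta)(X-P)-\theta'\sigma=\frac fv\big(2(1+\theta)a\zeta-\dot\theta\big)\geq0\,,$$
again by Lemma~\ref{lem:theta}. This proves (1).

The difference of the two sides of \eqref{eq:cal} is a polynomial of degree two in $(\Pb,\Xb,y)$. For $t<T$, \eqref{eq:crit} says that $(P\nu,X\nu,\sigma)$ is a critical point. The critical value is
\begin{equation}\label{eq:val}
P^2-X^2+V(\sigma)+2h-(kf)_r=0\,,
\end{equation}
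by \eqref{eq:Pi} and $(kf)_r=\Pi-2(X^2-P^2)$. The homogeneous quadratic part is
$$|\Pb-\theta\Xb|^2+(1-\theta^2)|\Xb|^2-\theta'y\,\Xb\cdot\nu+\frac{y^2}{2b}\,,$$
which is nonnegative by \eqref{eq:leg}. For $t>T$ we have $k=0$, $\theta=-V'(\sigma_1)\in(0,1)$ and $\eta=-V(\sigma_1)-\theta\sigma_1$, so \eqref{eq:cal} follows from the convexity of $V$. This proves (2).

Finally, \eqref{eq:val} reads $P^2+X^2+V(\sigma)=\frac2r(rvh)_r+(kf)_r$. Integrating against $r\,dr$, and using $\eta(0)=2h(0)$, gives (3).
\end{proof}

\section{On the growth of vortex balls}

In this section $\T$ is a flat torus, $c\in C^\infty(\T)$ is positive, and $\dist$ is the distance of the metric $c^2dx^2$. Derivatives and integrals are Euclidean. Given distinct points $x_1,\dots,x_m$ and starting times $\tau_i\geq0$, put
\begin{equation}\label{eq:d}
d(x)=\min_i\big(\tau_i+\dist(x,x_i)\big)\,.
\end{equation}
The set $\{d<t\}$ is the union of the balls of center $x_i$ and radius $t-\tau_i$. Let $n(t)$ be the number of its connected components. We recall that $d$ is Lipschitz, that $|\nabla d|=c$ almost everywhere, and that $d$ is locally semiconcave away from the $x_i$ (see \cite{MM}). We write $\nu=\nabla d/c$.

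\subsection{The curvature inequality}

The following is a weak form of the Fiala-Hartman inequality \cite{Fi,Ha}. We give a proof, since our balls start at different times.

\begin{lem}\label{lem:GB}
Let $k\geq0$ be Lipschitz on $[0,+\infty)$, compactly supported, and $C^1$ outside a finite set. Then
$$\int_\T\big(k'(d)c^2+k(d)\nabla c\cdot\nu\big)dx\geq-2\pi\int_0^{+\infty}k(t)n(t)\,dt\,.$$
\end{lem}

\begin{proof}
The level sets of $d$ have measure zero, so by approximation we may take $k\in C^1$. Discarding the indices $i$ such that $\tau_i\geq\tau_j+\dist(x_i,x_j)$ for some $j\neq i$ does not change $d$. After this, $d=\tau_i+\varrho_i$ near $x_i$, where $\varrho_i=\dist(\cdot,x_i)$.

\emph{Step 1: smoothing.} For small $\epsilon>0$, define $\tilde d$ by replacing $\varrho_i$ with $(\varrho_i^2+\epsilon^2)/(2\epsilon)$ on $\{\varrho_i<\epsilon\}$. Then $\tilde d$ is semiconcave on $\T$. In $\{\varrho_i<\epsilon\}$ it is smooth, and its only critical point is the nondegenerate minimum $x_i$. For $t$ outside $S=\bigcup_i[\tau_i,\tau_i+\epsilon]$ we have $\{\tilde d<t\}=\{d<t\}$.

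Outside the balls $\{\varrho_i\leq\epsilon/4\}$, $|\nabla\tilde d|$ is bounded below. So for $M$ large, the distribution
$$\Delta e^{-M\tilde d}=Me^{-M\tilde d}\big(M|\nabla\tilde d|^2-\Delta\tilde d\big)$$
is bounded below there by a positive constant. With a standard mollifier $\phi_\delta$, define $d_\delta$ by
$$e^{-Md_\delta}=e^{-M\tilde d}*\phi_\delta\,.$$
As $\delta\to0$, $d_\delta\to\tilde d$ uniformly, and in $C^2$ on the balls $\{\varrho_i\leq\epsilon/2\}$. The gradients are bounded and converge almost everywhere. The Hessians are uniformly bounded above, and converge almost everywhere to the pointwise (Alexandrov) Hessian of $\tilde d$.

\emph{Step 2: counting components.} For small $\delta$, $d_\delta$ has no local minimum outside the balls $\{\varrho_i\leq\epsilon/2\}$, because $e^{-Md_\delta}$ is strictly subharmonic there. In each of these balls it has exactly one critical point $x_i^\delta$, and $x_i^\delta\to x_i$. Every component of $\{d_\delta\leq t\}$ therefore contains some $x_i^\delta$, and the number $n_\delta(t)$ of components is at most $m$.

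Let $t\notin S$. If $x_i$ and $x_j$ are joined by a path in $\{\tilde d<t\}$, then $x_i^\delta$ and $x_j^\delta$ are joined in $\{d_\delta<t\}$ for small $\delta$. Hence $\limsup_{\delta\to0}n_\delta(t)\leq n(t)$.

\emph{Step 3: Gauss-Bonnet.} Let $\nu_\delta=\nabla d_\delta/|\nabla d_\delta|$. For a regular value $t$,
$$\int_{\{d_\delta=t\}}\Div\nu_\delta=2\pi\chi(\{d_\delta\leq t\})\leq2\pi n_\delta(t)\,.$$
Off the critical set, $|\nabla d_\delta|\Div\nu_\delta=\Delta d_\delta-\nabla^2d_\delta(\nu_\delta,\nu_\delta)$. On the critical set, the Hessian vanishes almost everywhere. Sard's theorem and the coarea formula give
$$
-\int_\T k'(d_\delta)|\nabla d_\delta|^2=\int_\T k(d_\delta)\Delta d_\delta\leq2\pi\int_0^{+\infty}k\,n_\delta\,dt+\int_\T k(d_\delta)\nabla^2d_\delta(\nu_\delta,\nu_\delta)\,.
$$
Both integrands on the right are bounded above, so we may let $\delta\to0$ by Fatou's lemma. Differentiating $|\nabla d|^2=c^2$ shows that $\nabla^2d(\nu,\nu)=\nabla c\cdot\nu$ almost everywhere. The set $S$ contributes $O(\epsilon)$. So do the balls $\{\varrho_i<\epsilon\}$, where $\nabla^2\tilde d=O(1/\epsilon)$. We conclude by letting $\epsilon\to0$.
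\end{proof}

\subsection{The choice of the starting times}

\begin{lem}\label{lem:delay}
Let $n_1,\dots,n_m$ be integers with sum $N\geq1$. One can choose $\tau_i\geq0$ so that $d(x_i)=\tau_i$ for all $i$ and, for every $t>0$ different from the $\tau_i$,
$$N(t):=\sum_{\tau_i<t}n_i\geq\max\big(N,n(t)\big)\,.$$
\end{lem}

\begin{proof}
Minimize $\sum n_i\tau_i$ under the constraints $\tau_i\geq0$ and $\tau_i-\tau_j\leq\dist(x_i,x_j)$. As $N\geq1$, the minimizers form a nonempty compact set. Choose one with the largest $\sum\tau_i$. The constraints imply $d(x_i)=\tau_i$.

Lowering all the $\tau_i>t$ by the same small amount preserves the constraints. Hence $\sum_{\tau_i>t}n_i\leq0$, that is, $N(t)\geq N$.

Let $K$ be a component of $\{d<t\}$; it contains some of the points. If $x_i\in K$ and $\tau_i-\tau_j=\dist(x_i,x_j)$, then a shortest geodesic from $x_j$ to $x_i$ lies in $\{d<t\}$, so $x_j\in K$. Therefore raising all the $\tau_i$ with $x_i\in K$ by the same small amount preserves the constraints. By our choice of $\tau$, this must strictly increase $\sum n_i\tau_i$. Thus $\sum_{x_i\in K}n_i\geq1$, and summing over $K$ gives $N(t)\geq n(t)$.
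\end{proof}

\section{Proof of Theorem~\ref{thm:lb}}

By density and transversality, we may assume that $u$ is smooth, with finitely many nondegenerate zeros $x_i$ of degrees $n_i=\pm1$. Put $\rho=|u|$ and
$$\mathbf v=\rho^{-2}\,{\rm Im}(\overline u\,Du)\,,\qquad\mathbf w=(\mathbf v_2,-\mathbf v_1)\,,\qquad\Pb=\nabla\rho\,,\qquad\Xb=\rho\,\mathbf w\,.$$
Then $|Du|^2=|\Pb|^2+|\Xb|^2$, $\mathbf w\in L^1(\T)$, and
\begin{equation}\label{eq:div}
\Div\mathbf w=\curl\mathbf v=2\pi\sum_in_i\delta_{x_i}-1\,.
\end{equation}
In particular $\sum n_i=N$.

Let $c=(\rho^2+\epsilon)^{1/2}$. As $\epsilon\to0$, $c\to\rho$ uniformly and $\nabla c\to\nabla\rho$ in $L^1$. For this $c$, choose the $\tau_i$ by Lemma~\ref{lem:delay} and define $d$ and $\nu$ as in \eqref{eq:d}. The functions $k,\theta,\eta$ of Proposition~\ref{prop:cal} and their derivatives are evaluated below at $t=d(x)$. They are bounded independently of $\epsilon$.

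Test \eqref{eq:div} with the Lipschitz function $\theta\rho^2+\eta$, whose value at $x_i$ is $\eta(\tau_i)$. Since $\nabla d=c\nu$, we get
$$
\int_\T\Big[2\theta\,\Pb\cdot\Xb+(\theta'\rho^2+\eta')\Xb\cdot\nu-\theta\rho^2-\eta\Big]dx=-2\pi\sum_in_i\eta(\tau_i)+o(1)\,.
$$
The error comes from replacing $c\,\mathbf w$ by $\rho\,\mathbf w$. Similarly, Lemma~\ref{lem:GB} and $n(t)\leq N(t)$ give
$$
\int_\T\Big[k'\rho^2+k\,\Pb\cdot\nu\Big]dx\geq-2\pi\int_0^Tk(t)N(t)\,dt+o(1)\,.
$$
Moreover,
$$\sum_in_i\eta(\tau_i)=N\eta(0)-\int_0^T\eta'(t)\big(N(t)-N\big)dt\,.$$
We now integrate \eqref{eq:cal} with $y=\rho^2$ and obtain
$$
\frac1{2\pi}\int_\T\big(|Du|^2+V(|u|^2)\big)dx\geq N\Big(-\eta(0)-\int_0^Tk\,dt\Big)+\int_0^T(\eta'-k)\big(N(t)-N\big)dt+o(1)\,.
$$
The last integral is nonnegative, by Proposition~\ref{prop:cal}(1) and Lemma~\ref{lem:delay}. Letting $\epsilon\to0$ and using Proposition~\ref{prop:cal}(3), we find $F_{b,\T}(u)\geq2\pi N g_\circ(b)$.\qed

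\section{Proof of Theorem~\ref{thm:ub}}

Only the last inequality remains to be proved. We transplant the radial profile to the level curves of the Green function of the triangular torus.

\subsection{The trial state}

Let $\mathcal L\subset\C$ be the triangular lattice with cell area $2\pi$ generated by $\ell$ and $\ell e^{i\pi/3}$, so that $\ell^2=4\pi/\sqrt3$. Let $\Theta(z)$ be the product of $e^{-|z|^2/4}$ and the Weierstrass sigma function of $\mathcal L$. Then $\Theta$ is periodic up to gauge. The function $w=\log|\Theta|$ is periodic and satisfies
$$\Delta w=2\pi\sum_{l\in\mathcal L}\delta_l-1\,,\qquad|D(\Theta/|\Theta|)|=|\nabla w|\,.$$
Its radial counterpart is $w_\circ=\log r-r^2/4$, with maximum $w_*=w_\circ(R)$.

For values $w\leq w_*$, we regard $s$, $a$, $\sigma$ and $\xi$ as functions of $w$, through $w=w_\circ(r)$ with $r\leq R$. For $w>w_*$ we put $\xi=\xi_1$ and $\sigma=\sigma_1e^{2\xi_1(w-w_*)}$. In both ranges $d\sigma/dw=2\xi\sigma$. Our trial state is
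$$u=\sigma(w)^{1/2}\,\Theta/|\Theta|\,,\qquad\text{for which}\qquad|Du|^2=(1+\xi^2)\sigma|\nabla w|^2\,.$$
Define
$$\mathcal F(w)=V(\sigma(w))+\int_{-\infty}^w(1+\xi^2)\sigma\,dw'\,.$$
Since $-\Delta w=1$ off $\mathcal L$, an integration by parts shows that $|Du|^2+V(|u|^2)$ and $\mathcal F(w)$ have the same mean. The same computation applies to $fe^{i\vartheta}$ in the disc, because $\partial_rw_\circ(R)=0$. Thus
\begin{equation}\label{eq:diff}
g_\triangle(b)-g_\circ(b)\leq b\big(\langle\mathcal F(w)\rangle-\langle\mathcal F(w_\circ)\rangle_\circ\big)\,,
\end{equation}
where $\langle\cdot\rangle$ is the mean over the hexagonal cell centered at $0$, and $\langle\cdot\rangle_\circ$ the mean over the disc of radius $R$.

\subsection{Estimates of $\mathcal F$}

Put $C=\sigma_1U_1\leq1$ and
$$\Psi(y)=y+\frac{\mathcal F(w_*-y)-\mathcal F(w_*)}C\,.$$

\begin{lem}\label{lem:Psi}
For $y\geq0$ we have $0\leq\Psi'(y)\leq10a$, with $a$ evaluated at $w=w_*-y$. For $-0.03\leq y\leq0$ we have $\Psi(y)\leq10y^2$. Moreover $bC\leq1.34\,|g_\circ(b)|$.
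\end{lem}

\begin{proof}
We have $\mathcal F'=\sigma\big(1+\xi^2+2\xi V'(\sigma)\big)$. For $w\leq w_*$, \eqref{eq:sys} turns this into
$$\mathcal F'=\sigma U-2\xi\sigma(aU+\dot\zeta)\,.$$
By Lemma~\ref{lem:prof}, $\sigma U\leq C$ and $0\leq2\xi\dot\zeta\leq8a\xi\zeta\leq4aU$. Also $\xi\leq1$ gives $\sigma\geq\sigma_1se^{1-s}\geq\sigma_1p$, and the monotonicity of $\gamma$ and $\xi$ gives $U\geq pU_1$. Hence $\sigma U\geq Cp^2\geq C(1-4a)$. Altogether $0\leq C-\mathcal F'\leq10aC$, which is the first assertion.

For $w=w_*+x$ with $x\geq0$, we have $\mathcal F'=\sigma\big(U_1+2\xi_1(\sigma-\sigma_1)/b\big)$. We use Lemma~\ref{lem:prof}(4), together with $e^{2\xi_1x}-1\leq\xi_1(e^{2x}-1)$ and $\xi_1(7+\xi_1)\leq4(1+\xi_1)$. This gives
$$\mathcal F'\leq Ce^{2x}\big(1+8(e^{2x}-1)\big)\leq C(1+20x)\qquad(0\leq x\leq0.03)\,,$$
and the second assertion follows.

Finally, $bC\leq2b\sigma_1\zeta_1\leq\frac25\sigma_1^2$ by Lemma~\ref{lem:prof}(3), while
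\[2|g_\circ(b)|=\int_0^1\sigma^2ds\geq\sigma_1^2\int_0^1s^2e^{2-2s}ds=\frac{e^2-5}4\,\sigma_1^2\,.\qedhere\]
\end{proof}

\subsection{The hexagon and the disc}

Let $y=w_*-w$ and $y_\circ=w_*-w_\circ=\frac12(s-1-\log s)$. The right side of \eqref{eq:diff} equals
\begin{equation}\label{eq:split}
bC\Big(\langle w\rangle-\langle w_\circ\rangle_\circ+\langle\Psi(y)\rangle-\langle\Psi(y_\circ)\rangle_\circ\Big)\,.
\end{equation}
We have $\langle w_\circ\rangle_\circ=\frac12\log2-\frac34=-0.403426\ldots$, and the product formula for $\Theta$ (Kronecker's limit formula) gives
$$\langle w\rangle=\log\frac\ell{2\pi}+\frac{\pi\sqrt3}{12}-2\sum_{j\geq1}\log\Big(1-\big(-e^{-\pi\sqrt3}\big)^j\Big)\approx-0.402179\,.$$
The difference of these two means is less than $0.00125$.

The inscribed and circumscribed circles of the hexagon are $s=s_0=\ell^2/8\approx0.9069$ and $s=\ell^2/6\approx1.2092$. In the hexagon,
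$$\varepsilon:=w-w_\circ=-{\rm Re}\sum_{j\geq1}\frac{G_{6j}}{6j}z^{6j}\,,\qquad G_n=\sum_{l\in\mathcal L\setminus\{0\}}l^{-n}\,.$$
Here $\ell^6G_6=5.863\ldots$ and $\ell^{6j}|G_{6j}|\leq6.01$ for $j\geq2$. Since $(r/\ell)^6\leq1/27$, the sum of the moduli of the terms is at most $(r/\ell)^6\leq0.021s^3$. In particular $|\varepsilon|\leq0.016$ for $s\leq s_0$. On a circle $s={\rm const}\leq s_0$, $\varepsilon$ has mean zero and mean square at most $\frac12(0.021s^3)^2$. Its negative part $\varepsilon_-$ therefore has mean at most $0.021s^3/(2\sqrt2)$.

\emph{The inscribed disc.} For $s\leq s_0$ we have $y_\circ(3s/4)-y_\circ(s)\geq0.03$. Since $da/dy=1+1/s$, it follows that $da/dy\leq1+4/(3s)\leq2.4/s$ on the interval $[y_\circ(s),y_\circ(s)+0.03]$. Treating the two signs of $\varepsilon=y_\circ-y$ separately, Lemma~\ref{lem:Psi} gives
$$\Psi(y)-\Psi(y_\circ)\leq10a\,\varepsilon_-+12\,\varepsilon^2/s\,.$$
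The area element is $ds\,d\vartheta$. So the inscribed disc contributes to the bracket in \eqref{eq:split} at most
$$\frac{5\times0.021}{2\sqrt2}\int_0^1(1-s)^2s^2\,ds+0.021^2s_0^6<0.00149\,.$$

\emph{The corners.} On the torus, $w$ is superharmonic outside the inscribed disc, so there $y\leq y_\circ(s_0)+0.016\leq0.019$. In the other direction, $-y\leq0.021s^3-y_\circ(s)$. This function increases on $[s_0,\ell^2/6]$ and stays below $0.028$. On $[0,0.019]$ we have $a\leq2.5y$, so Lemma~\ref{lem:Psi} gives
$$\Psi(y)\leq\max\big(12.5\times0.019^2,\ 10\times0.028^2\big)=0.00784\,.$$
The corners have relative area $1-s_0$, and contribute at most $0.00074$.

The remaining annulus $s_0<s<1$ of the disc gives a nonpositive contribution, since $\Psi(y_\circ)\geq0$. Adding up, we obtain $g_\triangle(b)-g_\circ(b)\leq0.0035\,bC$. As $bC\leq\min(b,1.34|g_\circ(b)|)$, Theorem~\ref{thm:ub} follows.\qed

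\section{Proof of Corollary~\ref{cor:den}}

Put $m_4=-2g(b)$. By Theorem~\ref{thm:ub} and \eqref{eq:M}, $0.995M_4\leq m_4\leq M_4$. With \eqref{eq:SS}, this gives the first estimate.

Let $m_2$ be a limit point of $|\Omega|^{-1}\int_\Omega|\psi|^2dx$. For $\epsilon>-1$, define
$$\mathcal S(\epsilon)=(1+\epsilon)\sqrt{-2g\big(b/(1+\epsilon)\big)}\,.$$
By scaling, $-\frac12\mathcal S(\epsilon)^2$ is the ground state energy per unit area of $F_b(u)-\epsilon\int|u|^2$. Optimizing over the multiples of $u$, we get
$$\mathcal S(\epsilon)=\lim_{L\to+\infty}\ \sup_{u\in H^1_0(Q_L)\setminus\{0\}}\frac{\big((1+\epsilon)\|u\|_2^2-b\|Du\|_2^2\big)_+}{L\,\|u\|_4^2}\,.$$
Hence $\mathcal S$ is convex and $1$-Lipschitz. It satisfies $\mathcal S(b-1)=0$ and $\mathcal S(0)=\sqrt{m_4}$. The inequalities \eqref{eq:HK} say that $m_2/\sqrt{m_4}$ is a subgradient of $\mathcal S$ at $0$. Therefore
$$\frac{m_4}{1-b}\leq m_2\leq\sqrt{m_4}\,,\qquad\mathcal S(\epsilon)\geq\frac{m_4+\epsilon m_2}{\sqrt{m_4}}\,.$$
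Testing \eqref{eq:gcirc} with multiples of $f_0$ gives $M_4\geq(1-b)^2/\beta_\circ$, with $\beta_\circ$ as in \eqref{eq:beta}. Together with \eqref{eq:M}, this yields
$$\frac{m_2^2}{m_4}\geq\frac{0.995}{\beta_\circ}\geq0.859\,,\qquad M_4\leq\beta_\circ M_2^2\,.$$

On the other hand, for $\epsilon>b-1$, Theorem~\ref{thm:lb} at $b/(1+\epsilon)$ and the lower bound \eqref{eq:coer} give
$$\mathcal S(\epsilon)^2\leq M_4+2\epsilon M_2+\epsilon^2\,.$$
Take $\epsilon=\pm0.19\sqrt{M_4}$. Then $|\epsilon|<\sqrt{m_4}\leq1-b$ and $m_4+\epsilon m_2\geq0$. Comparing the two bounds on $\mathcal S(\epsilon)$, we find
$$2\epsilon(m_2-M_2)\leq0.005M_4+0.141\epsilon^2\,.$$
Thus $|m_2-M_2|\leq0.027\sqrt{M_4}\leq0.03M_2$.\qed

\end{document}
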